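\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\EG}{\mathrm{E}^{G}}
\newcommand{\EsG}{\mathrm{E}^{G}_{\mathrm{sep}}}
\newcommand{\Alg}{G\mathbf{Alg}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
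\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\sr}{\mathsf{s}}

\title{$E$-theory of locally compact groupoids is self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system. We show that the equivariant $E$-theory category $\EG$ is dualizable and is its own dual. The duality pairing is the $K$-theory of the full crossed product of the maximal tensor product. The proof represents $K$-theory classes by linear matrices and uses the Hahn--Banach theorem to turn their coefficients into approximate representations. As an application we classify the spectrum-valued homological functors on $G$-$C^*$-algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}

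If a presentable stable $\infty$-category $\mathbf C$ is dualizable for the Lurie tensor product, then its dual is the category $\mathbf C^\vee:=\Fun^L(\mathbf C,\Sp)$ of colimit-preserving functors to spectra \cite[Sec.~D.7]{SAG}. In important examples the dual is $\mathbf C$ itself. For sheaves on a locally compact Hausdorff space this is Verdier duality. For localizing motives it follows from Efimov's rigidity theorem \cite{Efi}.

Bunke and D\"unzinger proved that the equivariant $E$-theory category $\EG$ of a countable discrete group is dualizable \cite[Thm.~1.1]{BD}. For the trivial group they call the objects of the dual generalized $K$-theory functors. They ask whether each of them has the form $K(-\otimes_{\max}D)$ for a $C^*$-algebra $D$ \cite[Sec.~3.8]{BD}.

In this paper $G$ is a second countable locally compact Hausdorff groupoid with unit space $X$ and a Haar system. The category $\EG$ is defined by the same universal property as for countable groups, see Section~\ref{sec:E}. We write $\otimes$ for the maximal tensor product over $X$ and $\rtimes$ for the full crossed product. The formula
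\begin{equation}\label{eq:pairing}
\langle A,B\rangle:=K\big((A\otimes B)\rtimes G\big)
\end{equation}
defines a symmetric pairing $\EG\times\EG\to\Sp$ which preserves colimits in each variable.

\begin{theorem}\label{thm:main}
For every second countable locally compact Hausdorff groupoid $G$ with a Haar system, the presentable stable $\infty$-category $\EG$ is dualizable, and
\[
\Phi:\EG\longrightarrow(\EG)^\vee\ ,\qquad A\mapsto\langle A,-\rangle
\]
is an equivalence.
\end{theorem}

This strengthens \cite[Thm.~1.1]{BD} in two respects. It identifies the dual, and it requires no discreteness. In particular it applies to all second countable locally compact groups and to their actions on second countable locally compact Hausdorff spaces. No amenability, exactness or unimodularity is assumed. For $G=X$, dualizability also follows from Bunke's identification of $\EG$ with $\mathrm E$-valued sheaves \cite{BunX}.

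\begin{kor}\label{kor:functors}
Every homological functor from separable $G$-$C^*$-algebras to spectra is equivalent to $\langle-,D\rangle$ for an essentially unique object $D$ of $\EG$. For trivial $G$ it is equivalent to $K(-\otimes_{\max}D)$ for a $C^*$-algebra $D$.
\end{kor}

So the question above has a positive answer. The first assertion applies, for example, to the $K$-theory of reduced crossed products by an exact locally compact group.

\begin{kor}\label{kor:maps}
Let $A$ and $B$ be separable $G$-$C^*$-algebras.
\begin{enumerate}
\item A morphism $A\to B$ in $\EG$ is an equivalence if and only if it induces isomorphisms $K_*((A\otimes D)\rtimes G)\to K_*((B\otimes D)\rtimes G)$ for all separable $D$.
\item Every natural transformation $K_0((A\otimes-)\rtimes G)\to K_0((B\otimes-)\rtimes G)$ is induced by a morphism $A\to B$ in $\EG$. This morphism is unique up to a strong phantom in the sense of \cite[Sec.~2.5]{BD}.
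\end{enumerate}
\end{kor}

The second assertion is an analogue of the universal multicoefficient theorem of Dadarlat and Loring \cite{DL}. It uses all separable algebras as coefficients and has no UCT hypothesis.

We do not settle the question in \cite[Sec.~3.8]{BD} of whether non-equivariant $E$-theory is compactly generated, and we make no assertion about rigidity.

\subsection{The idea of the proof}

We write each object $A$ as a colimit of algebras $A_j$ given by finitely many approximate relations, as in Blackadar's shape theory \cite{Bla}. The main step is to construct an algebra $Y$ and a natural transformation $\langle-,Y\rangle_0\to[A_j,-]$ which recovers a morphism from the map it induces in $K$-theory.

Assume for the moment that $G$ is trivial. A class in $K_1(A\otimes D)$ is represented by an invertible element $1+\sum_i x_i\otimes\delta_i$ with $x_i$ in $A$. We let $Y$ contain a universal tuple $\delta$ of this kind. If $1+\sum_i b_i\otimes\delta_i$ is invertible over $B\otimes Y$, then we show that $b$ is similar to an approximate representation of $A$. For $A=\C$ this is the spectral projection in the Atiyah--Bott proof of periodicity \cite{AB}. In general we adapt the scaling argument for structured singular values, see \cite{BGH}.

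A general class in $K_1(B\otimes Y)$ is not linear in $\delta$. It also involves the adjoints $\delta_i^*$ and the further generators of $Y$ which witness invertibility. We remove both by one separation argument, Lemma~\ref{lem:compress}, modelled on the invertibility criterion for Toeplitz operators \cite{Dev}. The existence of $Y$ rests on Proposition~\ref{prop:normal}. This is an equivariant version of Kirchberg's theorem that the maximal and normal tensor norms agree for free group algebras; see \cite{Pis} for the relation to the lifting property.

For a non-discrete groupoid, the operators produced by these arguments are only measurable, and the crossed product contains no group elements. We deal with the first problem by smoothing. For the second we work in $B^\sharp=(B\otimes C_0(G))\rtimes G$, which carries a second action of $G$.

A different description of $E$-theory by differences of approximate representations, for a class of algebras generated by the nuclear quasidiagonal ones, is given in \cite{BunG}.

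\subsection{Contents of the sections}

Section~\ref{sec:2} fixes conventions and constructs $\EG$. Section~\ref{sec:3} contains the results about linear matrices in $K$-theory. In Section~\ref{sec:4} we prove the approximation statement, Proposition~\ref{prop:key}. Section~\ref{sec:5} deduces Theorem~\ref{thm:main} and its corollaries by formal arguments.

\section{$C^*$-algebras with groupoid actions}\label{sec:2}

\subsection{Crossed products and smoothing}

We denote the range and source maps by $\rr,\sr$ and the Haar system by $(\lambda^x)_{x\in X}$. A $G$-algebra is a separable $C_0(X)$-algebra with a continuous action $\alpha$ of $G$. These algebras and their equivariant homomorphisms form the category $\Alg$. We write $\K:=K(\ell^2)$, and $C^+$ for the unitization of a $C^*$-algebra $C$.

We use the following standard facts \cite{LG,MW}. The functors $\otimes$ and $\rtimes$ preserve extensions and inductive limits. An equivariant Hilbert $B$-module $\cE$ descends to a Hilbert $B\rtimes G$-module with $K(\cE\rtimes G)=K(\cE)\rtimes G$, compatibly with left actions and tensor products. Non-degenerate representations of $B\rtimes G$ on separable Hilbert spaces are the integrated forms of covariant representations.

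For $\varphi$ in $C_c(G)$ and $b$ in a $G$-algebra we define the \emph{smoothing}
\[
(\varphi*b)(x):=\int\varphi(g)\,\alpha_g(b(\sr(g)))\,d\lambda^x(g)\ .
\]
Its norm is at most $\|\varphi\|_1\|b\|$, where $\|\varphi\|_1:=\sup_x\int|\varphi|\,d\lambda^x$. The same formula defines $\varphi*d$ for a decomposable operator $d$ in a unitary representation of $G$.

The element $\alpha_g(b(\sr(g)))$ is the limit of $(\varphi*b)(\rr(g))$ as $\varphi$ concentrates at $g$. Hence an ideal is invariant if and only if it is closed under smoothing. Likewise, a $C_0(X)$-linear homomorphism is equivariant if and only if it commutes with smoothing.

Normalizing the approximate identity of \cite[Prop.~2.10]{MRW} gives a two-sided approximate identity $(\eta_m)$ of $C_c(G)$ with $\eta_m\ge0$, $\|\eta_m\|_1\le1$ and $\eta_m*b\to b$. For $f,f'$ in $C_c(G)$, the element $fbf'$ of $B\rtimes G$ is the section
\begin{equation}\label{eq:sandwich}
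h\mapsto(f_h*b)(\rr(h))\ ,\qquad f_h(g):=f(g)f'(g^{-1}h)\ .
\end{equation}
This expression only involves smoothings of $b$. It shows that $f(\eta_m*b)f'\to fbf'$ in norm, uniformly for $\|b\|\le1$. The same holds for decomposable operators.

Let $P:=C_0(G)$ with the left translation action, and set
\[
B^\sharp:=(B\otimes P)\rtimes G\ .
\]
Right translation makes $B^\sharp$ a $G$-algebra. It is the closed span of $(B\rtimes G)P$. The algebra $B\rtimes G$ acts on it by invariant multipliers, and the action of $P$ is equivariant after composition with the inversion of $G$. There are natural isomorphisms
\begin{equation}\label{eq:sharp}
B^\sharp\cong B\otimes K(L^2G)\ ,\qquad (B^\sharp\otimes D)\rtimes G\cong(B\otimes D^\sharp)\rtimes G\ .
\end{equation}
The first is the equivariant imprimitivity isomorphism. In the second, both sides are the crossed product of $C_0(G,\rr^*B\otimes\sr^*D)$ by the two-sided translation action of $G\times G$, see \cite{BM}. This isomorphism respects the multiplier actions of $B^\sharp$ and of $D\rtimes G$.

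\begin{rem}\label{rem:universal}
We use three universal constructions of $C_0(X)$-algebras: the algebra generated by a contractive map on a Banach bundle, the free product, and the algebra generated by a completely positive map. By the universal property, each has as its fibres the corresponding universal algebras of the fibres. These constructions therefore commute with pull-back along $\rr$ and $\sr$, and they inherit actions of $G$.
\end{rem}

\subsection{The $E$-theory category}\label{sec:E}

\begin{ddd}
A functor from $\Alg$ to a countably cocomplete stable $\infty$-category is \emph{homological} if it has the following properties.
\begin{enumerate}
\item It inverts homotopy equivalences.
\item It sends extensions to fibre sequences and countable sums to coproducts.
\item It inverts $A\otimes K(H)\to A\otimes K(H\oplus H')$ for all countably generated equivariant Hilbert $C_0(X)$-modules $H,H'$ with $H$ full.
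\end{enumerate}
\end{ddd}

For a countable group, and given the first condition, the third is equivalent to $K_G$-stability, see \cite[Sec.~3.4]{BD}. So in that case the following functor is the one of \cite{BD}.

\begin{prop}\label{prop:E}
There is a universal homological functor $\Alg\to\EsG$. It is a Dwyer--Kan localization and preserves sequential colimits.
\end{prop}

\begin{proof}
We follow the method of \cite{BDp}. Let $W$ be the class of maps inverted by all homological functors, and let $\EsG$ be the localization at $W$. With the surjections as fibrations, $\Alg$ is a category of fibrant objects. Indeed, factorizations are given by mapping cylinders, and a surjection belongs to $W$ exactly if all homological functors annihilate its kernel. By \cite[Sec.~7.5]{Cis}, the category $\EsG$ has finite limits, and its fibre sequences are those induced by extensions.

The loop functor is induced by tensoring with $C_0(\mathbb R)$. Cuntz's proof of Bott periodicity shows that homological functors annihilate tensor products with the reduced Toeplitz algebra. Hence $\Omega^2\simeq\mathrm{id}$, and $\EsG$ is stable.

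Countable sums preserve $W$. By \cite[Prop.~7.7.1]{Cis} they descend to a functor $\prod_{\mathbb N}\EsG\to\EsG$. On homotopy categories it is left adjoint to the diagonal. The unit consists of the inclusions of the summands, and the counit is $\bigoplus_{\mathbb N}B\to B\otimes\K\simeq B$. The triangle identities follow by rotating corners. Thus sums represent coproducts.

Consequently the localization functor is homological, and every homological functor descends to an exact functor preserving countable coproducts. The telescope argument of \cite[Prop.~3.17]{BD} applies without change and gives the last assertion.
\end{proof}

We set $\EG:=\mathrm{Ind}_{\aleph_1}(\EsG)$ and write $[A,B]:=\pi_0\map(A,B)$. The category $(\EG)^\vee$ is the category of homological functors to spectra. It is a full subcategory of $\Fun^{\mathrm{ex}}(\EsG,\Sp)$. The functor \eqref{eq:pairing} is homological in each variable and therefore extends to $\EG\times\EG$. Its homotopy groups are denoted by $\langle A,B\rangle_i$.

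By Proposition~\ref{prop:E}, naturality of a transformation between functors on the homotopy category of $\EsG$ can be checked on homomorphisms. With $\hat K:=K(L^2G\oplus C_0(X))$, the corner inclusions $B\to B\otimes\hat K\leftarrow B^\sharp$ give a natural equivalence $\kappa:B\simeq B^\sharp$.

\section{$K$-theory and linear matrices}\label{sec:3}

\subsection{Linearization}

We consider a separable unital $C^*$-algebra $C$ and a linear subspace $W$ containing $1$. A \emph{pencil} over $W$ is a square matrix over $W$ which is invertible over $C$.

\begin{ddd}
The abelian group $\cP(W)$ is generated by the pencils over $W$. The relations are $[1]=0$, $[M\oplus M']=[M]+[M']$, and $[M_0]=[M_1]$ whenever the segment from $M_0$ to $M_1$ consists of pencils.
\end{ddd}

Any path of pencils can be replaced by a polygonal one. Hence $\cP(W)\cong\cP(\overline W)$, and $\cP(W)=K_1(W)$ if $W$ is a $C^*$-subalgebra.

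Let $W^{\rat}$ be the set of Schur complements $a-bN^{-1}c$ in $C$. Here $N$ is a pencil, and $a$, $b$, $c$ are an element, a row and a column over $W$. The next lemma is a form of Cramer's rule for noncommutative rings, see \cite[Ch.~7]{Coh}.

\begin{lem}\label{lem:linear}
The set $W^{\rat}$ is an algebra containing $W$ and the entries of the inverses of all pencils. The map $\cP(W)\to\cP(W^{\rat})$ is an isomorphism. In particular, $\cP(W)\cong K_1(C)$ if $W$ generates a dense subalgebra.
\end{lem}

\begin{proof}
Taking direct sums of the blocks $N$ shows that $W^{\rat}$ is a subspace, and that every matrix over it is a single Schur complement of a matrix over $W$. Iterated Schur complements are Schur complements. The identity $gg'=0-g(-1)^{-1}g'$ then gives the first assertion.

If $g=a-bN^{-1}c$ is an invertible matrix, then $M=\left(\begin{smallmatrix}a&b\\c&N\end{smallmatrix}\right)$ is a pencil. Gaussian elimination gives $[M]=[g]+[N]$ in $\cP(W^{\rat})$. We define $\chi(g):=[M]-[N]$ in $\cP(W)$.

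Suppose that the segment between $g_0$ and $g_1$ consists of invertible matrices, and choose such presentations for both. The matrices
\[
\begin{pmatrix}(1-\tau)a_0+\tau a_1&(1-\tau)b_0&\tau b_1\\ c_0&N_0&0\\ c_1&0&N_1\end{pmatrix}
\]
are pencils, since their Schur complements form that segment. At the endpoints they are block triangular up to a permutation. Hence $[M_0]+[N_1]=[M_1]+[N_0]$. Thus $\chi$ is independent of the presentation, and it defines the required inverse.
\end{proof}

\subsection{Compressions}

We consider a unital subalgebra $R$ of $C$, not necessarily self-adjoint. Let $W\supseteq R$ be a subspace generating a dense subalgebra of $C$.

\begin{lem}\label{lem:compress}
Assume that for every unital representation $\pi$ of $C$ on a separable Hilbert space, and every closed $\pi(R)$-invariant subspace $H$, the compression of $\pi|_W$ to $H$ extends to a representation of $C$. Then $\cP(R)\to K_1(C)$ is an isomorphism.
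\end{lem}

\begin{proof}
Let $M$ be a pencil of size $k$ over $W$. We claim that there is $g$ in $M_k(R)$ such that $\mathrm{Re}(g^*M)$ is positive and invertible.

Otherwise the Hahn--Banach theorem gives a state $\omega$ of $M_k(C)$ with $\omega(g^*M)=0$ for all $g$ in $M_k(R)$. Write its GNS representation as $M_k(\pi)$, with cyclic vector $\zeta$. Let $H$ be the closed $\pi(R)$-invariant subspace generated by the components of $\zeta$. Then $M_k(R)\zeta$ is dense in $H^k$, so $M\zeta$ is orthogonal to $H^k$. The compression of $M$ to $H^k$ therefore annihilates $\zeta$. By assumption this compression is invertible, which proves the claim.

The admissible matrices $g$ form a convex set of pencils over $R$. Each remains admissible under small changes of $M$. Hence $M\mapsto[g]$ defines a homomorphism $\cP(W)\to\cP(R)$. If $M$ is a pencil over $R$, we can take $g=M$. In general the segment from $g$ to $M$ consists of pencils over $W$. So $\cP(R)\cong\cP(W)$, and Lemma~\ref{lem:linear} finishes the proof.
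\end{proof}

\subsection{Subalgebras of crossed products}

Let $R\subseteq S$ be an inclusion of $G$-algebras. For a $G$-algebra $B$, we denote by $C_{R,S}(B)$ the image of $(B\otimes R)\rtimes G$ in $(B\otimes S)\rtimes G$.

\begin{prop}\label{prop:descent}
There are a homomorphism of $G$-algebras $Y\to S$ and natural homomorphisms $C_{R,S}(B)\to(B\otimes Y)\rtimes G$ which lift the inclusion into $(B\otimes S)\rtimes G$ and induce isomorphisms on $K_1$.
\end{prop}

\begin{proof}
Let $R^u\subseteq S^u$ be the fibrewise unitizations. Let $Y^u$ be the universal $C^*$-algebra generated by a completely positive contraction $\phi:S^u\to Y^u$ which is multiplicative on $R^u$. This is a relative version of the construction in \cite{KW}. The map $\phi$ is an $R^u$-bimodule map, so $Y^u$ is a $G$-algebra by Remark~\ref{rem:universal}. The identity of $S^u$ induces $Y^u\to S^u$. We let $Y$ be the kernel of the composition $Y^u\to S^u\to C_0(X)$.

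The Stinespring module of $\phi$ is equivariant. Tensoring it with $B$ and descending it shows that $\phi$ induces a completely positive contraction
\[
\tilde\phi:(B\otimes S^u)\rtimes G\to(B\otimes Y^u)\rtimes G\ .
\]
This map is a section of the homomorphism induced by $Y^u\to S^u$, and it is multiplicative on $C_{R^u,S^u}(B)$. Its image generates a dense subalgebra, as one sees by inserting an approximate unit of $B\rtimes G$ between generators.

We apply Lemma~\ref{lem:compress}, after adjoining units, to the subalgebra $\tilde\phi(C_{R^u,S^u}(B))$ and the image of $\tilde\phi$. The subalgebra contains $B\rtimes G$, and hence an approximate unit of the target. So it suffices to consider non-degenerate representations. An invariant subspace then reduces $B$, $R^u$ and the representation of $G$. The compression of $\phi$ to it is covariant, completely positive, multiplicative on $R^u$, and commutes with $B$. It therefore defines a representation of $(B\otimes Y^u)\rtimes G$, as required.

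Thus $K_1(C_{R^u,S^u}(B))\cong K_1((B\otimes Y^u)\rtimes G)$. We conclude by removing the common split quotient $B\rtimes G$.
\end{proof}

\section{Approximate representations}\label{sec:4}

\subsection{Free algebras}

For $j\le\infty$ let $F_j$ be the universal $C_0(X)$-algebra generated by $j$ families of symbols $\varphi*\xi_i$. They are $C_0(X)$-linear in $\varphi\in C_c(G)$ and satisfy $\|\varphi*\xi_i\|\le\|\varphi\|_1$. Left translation of $\varphi$ makes $F_j$ a $G$-algebra by Remark~\ref{rem:universal}.

A family of contractions $b_i$ in a $G$-algebra defines a homomorphism on $F_j$ by $\varphi*\xi_i\mapsto\varphi*b_i$. A family of decomposable contractions defines a covariant representation in the same way. The symbols $\xi_i$ are not elements of $F_j$. However, \eqref{eq:sandwich} defines elements $f\xi_if'$ of $F_j\rtimes G$.

\begin{constr}\label{con:SZ}
Consider a direct sum of separable unitary representations of $G$, and a countable set $Z$ of bounded operators which are decomposable on each summand. Let $S_Z$ be the $C^*$-algebra generated by the smoothings of the elements of $Z$. After rescaling $Z$, it is the image of $F_\infty$. The kernel is closed under smoothing, so $S_Z$ is a $G$-algebra.

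The inclusions $S_Z\subseteq S_{Z'}$ for $Z\subseteq Z'$ are equivariant. If $Z$ contains a dense subset of the image of a covariantly represented $G$-algebra, then that algebra maps equivariantly to $S_Z$.
\end{constr}

\begin{constr}\label{con:Aj}
Let $A$ be a $G$-algebra and $(x_i)_{i\ge1}$ a dense sequence in its open unit ball. Fix a countable $\|\cdot\|_1$-dense set of functions $\varphi$. We enumerate as $p_1,p_2,\dots$ the noncommutative polynomials over $\mathbb Q[i]$ in the letters $\varphi*\xi_i$, without constant term and without adjoints. Allowing repetitions, we arrange that $p_l$ only involves $\xi_1,\dots,\xi_l$. Let $A_j$ be the largest equivariant quotient of $F_j$ in which
\[
\|p_l(\xi)\|\le\|p_l(x)\|+1/j\qquad\text{for } l\le j\ .
\]
There are canonical homomorphisms $A_j\to A_{j+1}\to A$.

The map $p_l(x)\mapsto p_l(\xi)$ extends to a contractive algebra homomorphism $A\to\colim_jA_j$. Such a map preserves adjoints. Its image contains the generators, and it is a section of the canonical map. Hence $A\cong\colim_jA_j$.

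For a $G$-algebra $B$ we consider the open set
\[
\cU_j(B):=\{b\in B^j\ :\ \|b_i\|<1,\ \ \|p_l(b)\|<\|p_l(x)\|+1/j\ \text{ for } i,l\le j\}\ .
\]
A tuple $b$ in $\cU_j(B)$ defines a homomorphism $A_j\to B$. Its class $[b]$ in $[A_j,B]$ only depends on the path component of $b$.
\end{constr}

\begin{lem}\label{lem:identity}
Assume that the image of $b\in\cU_j(A_{j'}\otimes\hat K)$ in $\cU_j(A\otimes\hat K)$ lies in the component of the corner tuple $(x_1,\dots,x_j)$. After increasing $j'$, the class $[b]$ is the structure map $A_j\to A_{j'}$.
\end{lem}

\begin{proof}
The functor $\pi_0\cU_j$ preserves inductive limits, since $\cU_j$ is defined by finitely many strict inequalities. It therefore suffices to treat one such tuple.

We take $b_i:=\eta_m*\xi_i$ in the corner $A_{j'}$, with $m$ large and then $j'$ large. Its image in $A$ is close to $x$. The relations of $A_j$ hold in $A_{j'}$ with a margin of at least $1/j-1/(j+1)$, and $\varphi*\eta_m\to\varphi$. Hence $\xi\mapsto(1-\tau)\xi+\tau\,\eta_m*\xi$ defines a homotopy from the structure map to the homomorphism given by $b$.
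\end{proof}

Let $F^{\mathrm{sa}}$ be the quotient of $F_\infty$ by the relations $(\varphi*\xi_i)^*=\bar\varphi*\xi_i$. In the free product of $P$ and $F^{\mathrm{sa}}$ over $X$, let $\cF$ be the $G$-subalgebra generated by $P$ and the sets $P(\varphi*\xi_i)P$. Let $J$ be the kernel of the retraction $\cF\to P$ given by $\xi=0$. Scaling $\xi$ shows that $J$ is equivariantly contractible.

\begin{lem}\label{lem:ideals}
Every object of $\EsG$ is represented by an invariant ideal $A$ of $\cF$ contained in $J$. For such an ideal there is a homomorphism $\nu:A\to A^\sharp$ which is homotopic in $A\otimes\hat K$ to the corner inclusion.
\end{lem}

\begin{proof}
For a $G$-algebra $B$, choose a dense sequence of self-adjoint contractions in $B^\sharp$. Together with the multiplier action of $P$, it defines a surjection $J\to B^\sharp$. The kernel is an ideal of $\cF$ and represents $\Omega B$. Since $\Omega$ is invertible, this proves the first assertion.

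The algebra $P$ acts non-degenerately on $A$. Choose a cut-off function $c$ for the proper action of $G$ on itself, normalized so that the squares of its translates integrate to $1$. Then $(Va)(h):=\alpha_h(c)a$ defines an equivariant adjointable isometry $V:A\to L^2G\otimes A$. We set $\nu(a):=VaV^*$. The homotopy is given by rotating $V$ into the orthogonal summand $A$ of $(L^2G\oplus C_0(X))\otimes A$.
\end{proof}

\subsection{Standard representations}

We consider a family of $G$-algebras $B_a$ with covariant representations on separable Hilbert spaces $\cK_a$. Let $\cM:=\prod_aB_a'$ be the product of the commutants. For a countable subset $Z$ of $\cM$, covariance implies that $S_Z\subseteq\cM$.

Put $\cE_a:=L^2G\otimes B_a$ and $\cH_a:=\cE_a\otimes_{B_a}\cK_a$. We let $G$ act diagonally on $\cH_a$, $P$ on the first factor, and $\cM$ on the second. A sequence of self-adjoint contractions in $K(\cE_a^k)$ defines a representation of $(\cF\otimes S_Z)\rtimes G$ on $\cH_a^k$. We call these representations \emph{standard}. In them the ideal $J$ acts through a homomorphism $J\to K(\cE_a^k)$.

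\begin{prop}\label{prop:normal}
Let $y\in((\cF\otimes S_{Z_0})\rtimes G)^+$, and let $c$ be larger than the supremum of the norms of $y$ in the standard representations. Then there is a countable set $Z$ with $Z_0\subseteq Z\subseteq\cM$ such that $y$ has norm at most $c$ in every non-degenerate representation of $(\cF\otimes S_Z)\rtimes G$.
\end{prop}

\begin{proof}
Assume the contrary. We shall construct standard representations in which the norm of $y$ is almost $c$ or larger.

\emph{Step 1: Polynomials.} Consider the elements $\beta=psf$ and $\beta'=f's'p'$ of $S_{Z_0}^\sharp=(P\otimes S_{Z_0})\rtimes G$, with $s,s'\in S_{Z_0}$, $p,p'\in C_c(G)\subseteq P$, and convolution kernels $f,f'\in C_c(G)$. Formula \eqref{eq:sandwich} defines $\beta\xi_i\beta'$ in $(\cF\otimes S_{Z_0})\rtimes G$. The functions $(g,h)\mapsto f(g)f'(g^{-1}h)$ span a dense subspace of $C_c(G\times_{\rr}G)$. So these elements, together with $S_{Z_0}^\sharp$, generate a dense subalgebra. After slightly decreasing $c$, we may assume that $y=y(\xi)$ is a polynomial in them.

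If $e\in C_c(G)\subseteq P$ is a positive contraction equal to $1$ on a large compact set, then $\xi_i':=e(\eta_m*\xi_i)e$ is a self-adjoint contraction in $\cF$. For large $m$, the element $y(\xi')$ is close to $y$. So for every $Z$ there are a non-degenerate representation $\pi$, a unit vector $\zeta$, and self-adjoint contractions $\xi_i'\in\pi(\cF)$ with $\|y(\xi')\zeta\|>c$.

Write $\xi_i'=\mathrm{Re}(u_i)$ with $u_i:=\xi_i'+\sqrt{-1}\,(1-\xi_i'^2)^{1/2}$. Expand $y$ into monomials in the unitaries $u_i^{\pm1}$ and the coefficients from $S^\sharp_{Z_0}$. Let $I$ be the finite set of terminal segments of these monomials, including the empty word, and put $\zeta_w:=w\zeta$ for $w\in I$. The set $I$ is independent of $Z$, and the norms of the $\zeta_w$ are bounded independently of $Z$.

\emph{Step 2: Extension to $\cM$.} Under \eqref{eq:sharp}, the representation of $S_Z^\sharp$ on $\cH:=\bigoplus_a\cH_a$ is induced from the faithful representation of $S_Z$ on $\bigoplus_a\cK_a$. So it is faithful. By Arveson's theorem, $\pi|_{S_Z^\sharp}$ extends to a unital completely positive map $\psi$ on $B(\cH)$. This is an $S_Z^\sharp$-bimodule map.

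For $d$ in $Z$ and $\beta,\beta'$ in $S_Z^\sharp$, we have $\beta(\eta_m*d)\beta'\to\beta d\beta'$ in norm by \eqref{eq:sandwich}. Hence $\psi(d)$ is the weak limit of $\pi(\eta_m*d)$. In particular it commutes with all $u_i$.

Define a positive functional on $M_I(B(\cH))$ by
\[
\Omega_Z(T):=\sum_{w,w'}\langle\psi(T_{w,w'})\zeta_{w'},\zeta_w\rangle\ .
\]
Its values on finitely many fixed matrices express the relations
\begin{equation}\label{eq:scalar}
\|\zeta_\emptyset\|=1\ ,\qquad\zeta_{\beta w}=\beta\zeta_w\ ,\qquad\|y(\xi')\zeta\|\ge c\ ,
\end{equation}
where $y(\xi')\zeta$ is read as the corresponding linear combination of the $\zeta_w$.

Let $I_i$ be the set of pairs $(w,w')$ in $I$ with $w'=u_iw$ or $w=u_i^{-1}w'$. Pulling back $\Omega_Z$ along the two projections $I_i\to I$ gives two functionals on $M_{I_i}(\cM)$. They agree on matrices over $Z$. Let $\Omega$ be a weak$^*$ cluster point of $(\Omega_Z)_Z$. It satisfies \eqref{eq:scalar}, and its two pull-backs agree on all of $M_{I_i}(\cM)$.

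\emph{Step 3: Normal approximation.} Approximate $\Omega$ by a bounded net of normal positive functionals. The differences of their pull-backs converge weakly to zero in the predual of $M_{I_i}(\cM)$. By Mazur's lemma, convex combinations of these differences converge in norm.

So for every $\epsilon>0$ there are vectors $\zeta'_w$ in $\cH^\infty$ with two properties. They satisfy \eqref{eq:scalar} up to $\epsilon$. Moreover, for each $i$ the tuples $\chi:=(\zeta'_w)_{(w,w')\in I_i}$ and $\chi':=(\zeta'_{w'})_{(w,w')\in I_i}$ define functionals $\omega,\omega'$ on $M_{I_i}(\cM)$ with $\|\omega-\omega'\|\le\epsilon$.

Since $\omega'\le\omega+|\omega-\omega'|$, the Radon--Nikodym argument gives a contraction $v$ on $\cH^\infty$, commuting with $\cM$, such that $\|v\chi-\chi'\|\le\epsilon^{1/2}$. We also have $\|\chi\|^2\le\|\chi'\|^2+\epsilon$. So after doubling $\cH^\infty$ and taking the Halmos dilation, we obtain a unitary $v_i$ commuting with $\cM$ such that $\|v_i\chi-\chi'\|\to0$ as $\epsilon\to0$.

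Induction on the word length shows that the word $w$, evaluated at $v$, sends $\zeta'_\emptyset$ close to $\zeta'_w$. Hence $\|y(\mathrm{Re}\,v)\|\ge c-o(1)$.

The commutant of $\cM$ on $\cH^\infty$ is the product over $a$ of the weak closures of $K(\cE_a)\otimes\K$. By Kaplansky's theorem, on each summand the operators $\mathrm{Re}\,v_i$ are strong limits of self-adjoint contractions in the algebras $K(\cE_a^k)$. These define the required standard representations.
\end{proof}

\subsection{Regular pairs}

We fix a $G$-algebra $A$, the data of Construction~\ref{con:Aj}, and an integer $j$. By Cohen's factorization theorem we can write $x_i=x_0x_i'$ in $A$ for $1\le i\le j$. Let $n\ge1$.

\begin{ddd}\label{def:regular}
An \emph{$n$-regular pair} over a $G$-algebra $B$ consists of a non-degenerate representation of $B^\sharp$ on a Hilbert space $\cK$ and operators $\delta_1,\dots,\delta_j$ of norm at most $n$ which commute with $B\rtimes G$. We require that for every homomorphism of $G$-algebras $w:A\to B^\sharp\otimes\K$, the operator
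\[
L(w):=1+\sum_iw(x_i')\,\delta_i\,w(x_0)
\]
on $\cK\otimes\ell^2$ has an inverse of norm at most $n$.
\end{ddd}

We shall use repeatedly that $1+uv$ is invertible if and only if $1+vu$ is, with $(1+uv)^{-1}=1-u(1+vu)^{-1}v$. The two elements then have the same class in $K_1$.

Let $C_n(B)$ be the $C^*$-algebra generated by $B^\sharp$ and the sets $B^\sharp\delta_iB^\sharp$ in the direct sum of all $n$-regular pairs on separable Hilbert spaces. Every non-degenerate representation of $C_n(B)$ comes from an $n$-regular pair. Indeed, $\delta_i$ is recovered as the weak limit of $e\delta_ie$ along an approximate unit of $B^\sharp$, and $L(w)$ belongs to $(C_n(B)\otimes\K)^+$. The construction is functorial in $B$, since the essential subspace of $B\rtimes G$ in a pair over $B'$ reduces $\delta$.

We consider the subspace
\[
W_B:=\C1+B^\sharp+\sum_i\operatorname{span}B^\sharp\delta_iB^\sharp\subseteq C_n(B)^+\ .
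\]

\begin{lem}\label{lem:oka}
The map $\cP(W_B)\to K_1(C_n(B))$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:linear} it suffices to verify the assumption of Lemma~\ref{lem:compress} for $R:=W_B^{\rat}$ and $W:=R+R^*$.

An $R$-invariant subspace $H$ reduces $B^\sharp$. We may therefore discard the part on which $B^\sharp$, and hence $C_n(B)$, acts by zero. Then $H$ is invariant under the $\delta_i$. The operator $L(w)$ is a norm limit of pencils over $W_B$, extended by the identity. So $H\otimes\ell^2$ is invariant under both $L(w)$ and its inverse.

It follows that $(H,\delta|_H)$ is an $n$-regular pair. The associated representation agrees with the restriction to $H$ on $W_B$, and hence on $R$. On $R^*$ it agrees with the compression.
\end{proof}

We call $b\in M_k(B^\sharp)^j$ \emph{non-singular} if $1+\sum_ib_i\delta_i$ is invertible in every $n$-regular pair.

\begin{lem}\label{lem:scaling}
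There is a number $n_0$, independent of $B$ and $k$, with the following property for $n\ge n_0$. If $b\in M_k(B^\sharp)^j$ is non-singular, then the positive invertible elements $Q$ of $M_k((B\rtimes G)^+)$ with
\[
Q^{1/2}bQ^{-1/2}\in\cU_j(M_k(B^\sharp))
\]
form a non-empty convex set.
\end{lem}

\begin{proof}
After normalization, $\cU_j$ is defined by inequalities $\|T_l(b)\|<1$ for $l=1,\dots,\ell$. Here the $T_l$ are polynomials in the letters $\xi_i$ and $\varphi*\xi_i$, and $\|T_l(x)\|<1$. Since $Q$ is an invariant multiplier, conjugation by $Q^{1/2}$ commutes with smoothing. So the condition on $Q$ is that all $Q-T_l(b)^*QT_l(b)$ are positive and invertible. This condition is convex.

Assume that it has no solution. We separate the subspace of tuples
\[
\big(Q,\ (Q-T_l(b)^*QT_l(b))_l\big)\ ,\qquad Q=Q^*\ ,
\]
from the open positive cone. This gives positive functionals $\omega_0,\dots,\omega_\ell$, not all zero, with
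\[
\omega_0(Q)+\sum_{l\ge1}\omega_l(Q)=\sum_{l\ge1}\omega_l(T_l(b)^*QT_l(b))\ .
\]
The right-hand side only depends on the restrictions of the $\omega_l$ to the ideal $M_k(B^\sharp)$. These restrictions do not all vanish, as one sees by taking $Q=1$.

We realize them by vectors $\zeta_l\in\cK^k$ for a separable non-degenerate representation $\cK$ of $B^\sharp$. Put $\zeta:=(\zeta_l)_l$ and $T(b):=\operatorname{diag}(T_l(b))$. Then
\[
\langle Q\zeta,\zeta\rangle\le\langle Q\,T(b)\zeta,T(b)\zeta\rangle\qquad\text{for all } Q\ge0\ .
\]
So there is a contraction $z$ on $\cK^\ell$, commuting with $B\rtimes G$, such that $zT(b)\zeta=\zeta$. In particular $1-zT(b)$ is not invertible.

We now linearize this operator. On $\cK':=(L^2G\otimes B^\sharp)\otimes_{B^\sharp}\cK$ we let $a\in B^\sharp$ act by the function $g\mapsto\alpha_g(a(\sr(g)))$. A factorization $\varphi=\bar\varphi_1\varphi_2$ gives operators $V':=\varphi_1\otimes-$ and $V:=\varphi_2\otimes-$ from $\cK$ to $\cK'$. They intertwine $B\rtimes G$ and satisfy $\varphi*a=V'^*aV$. For an unsmoothed letter we take $\cK$ itself and $V=V'=1$.

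Let $\cK''$ be the direct sum of these representations, with one summand for each letter in each monomial of the $T_l$. Let $e_i$ be the projection onto the summands belonging to the variable $\xi_i$. We define three intertwiners of $B\rtimes G$:
\begin{itemize}
\item $\mathsf E:\cK^\ell\to\cK''$ maps the $l$-th copy into the last letters of the monomials of $T_l$ by $V$;
\item $\mathsf N:\cK''\to\cK''$ maps each letter to its left neighbour by $VV'^*$;
\item $\mathsf C:\cK''\to\cK^\ell$ applies $V'^*$ to the first letters and multiplies by the coefficients of the monomials.
\end{itemize}
For any tuple $a$ of matrices over $B^\sharp$, put $\mathbf a:=\sum_ia_ie_i$. Then $\mathbf a\mathsf N$ is nilpotent, and
\[
T(a)=\mathsf C(1-\mathbf a\mathsf N)^{-1}\mathbf a\mathsf E\ .
\]
With $\delta_i:=-e_i(\mathsf N+\mathsf Ez\mathsf C)$ we obtain
\[
1+\sum_ia_i\delta_i=(1-\mathbf a\mathsf N)\big(1-(1-\mathbf a\mathsf N)^{-1}\mathbf a\mathsf Ez\mathsf C\big)\ .
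\]
This operator is invertible if and only if $1-zT(a)$ is.

For $a=w(x)$ we have $\|T(a)\|\le\max_l\|T_l(x)\|<1$. The formulas above then bound $\|\delta_i\|$ and $\|L(w)^{-1}\|$ by a number $n_0$ which only depends on the polynomials and the elements $x_0,x_i'$. So $(\cK'',\delta)$ is $n$-regular for $n\ge n_0$. For $a=b$ the operator is not invertible, a contradiction.
\end{proof}

From now on $n\ge n_0$. For non-singular $b$ we define
\[
\{b\}:=[Q^{1/2}bQ^{-1/2}]\in[A_j,B^\sharp]\ .
\]
By convexity this class is independent of $Q$. It is locally constant in $b$ and additive for block sums, and $\{0\}=0$.

Every pencil over $W_B$ has a presentation
\begin{equation}\label{eq:presentation}
M=c+\sum_i\beta_i\delta_i\beta'\ ,
\end{equation}
where $c$ is a square matrix over $(B^\sharp)^+$, and $\beta_i,\beta'$ are rectangular matrices over $B^\sharp$. The matrix $c$ is invertible, because $\delta=0$ is regular. The tuple $b_i:=\beta'c^{-1}\beta_i$ is non-singular.

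\begin{prop}\label{prop:t}
The assignment $[M]\mapsto\{b\}$ defines a homomorphism
\[
t_0:K_1(C_n(B))\to[A_j,B^\sharp]
\]
which is natural in $B$.
\end{prop}

\begin{proof}
Let $M^0$ and $M^1$ be presented pencils joined by a segment of pencils. We present this segment by
\[
(1-\tau)c^0+\tau c^1\ ,\qquad\big((1-\tau)\beta_i^0,\ \tau\beta_i^1\big)\ ,\qquad\begin{pmatrix}\beta'^0\\ \beta'^1\end{pmatrix}\ .
\]
This gives a path of non-singular tuples. At $\tau=0$ the tuple is block triangular with diagonal $b^0\oplus0$. At $\tau=1$ it is block triangular with diagonal $0\oplus b^1$. Scaling the off-diagonal blocks to zero shows that $\{b^0\}=\{b^1\}$.

So we obtain a homomorphism on $\cP(W_B)$, and Lemma~\ref{lem:oka} applies. For naturality, note that a homomorphism $B\to B'$ preserves presentations and sends an admissible $Q$ to an admissible one.
\end{proof}

\subsection{Approximation by the pairing}

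For a class $u$ in $\langle A_{j_0},D\rangle_*$ and $j\ge j_0$, we write $u_j$ for its image in $\langle A_j,D\rangle_*$.

\begin{prop}\label{prop:key}
Every object $A$ of $\EsG$ is the colimit of a system $(A_j)_j$ with the following property. Let $D$ be in $\EsG$ and $u\in\langle A_{j_0},D\rangle_0$. For all sufficiently large $j$ there exist
\begin{itemize}
\item a morphism $f:Y\to D$ in $\EsG$,
\item an index $j'>j$ and a class $q\in\langle A_{j'},Y\rangle_0$,
\item a natural transformation $t:\langle-,Y\rangle_0\to[A_j,-]$,
\end{itemize}
such that:
\begin{enumerate}
\item\label{key1} $t(q)$ is the structure map $A_j\to A_{j'}$.
\item\label{key2} $f_*v=t(v)_*u_j$ for all $B$ in $\EsG$ and $v\in\langle B,Y\rangle_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $A$ and $\nu$ as in Lemma~\ref{lem:ideals}, and $A_j$ as in Construction~\ref{con:Aj}. After shifting $D$ and $Y$ we may work with $K_1$.

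\emph{Step 1: The class $u$.} After replacing $D$ by a matrix algebra over it, the image of $u$ in $K_1((A\otimes D)\rtimes G)$ is represented by a finite sum $1+\sum_ix_i\delta_i^0$ with $\delta_i^0\in D\rtimes G$. By approximation we may assume that $\delta_i^0=ed_ie$ with $e\in C_c(G)$ and $d_i\in D\rtimes G$. By continuity of $K$-theory, for all large $j$ we have
\begin{equation}\label{eq:uj}
u_j=\Big[1+\sum_{i\le j}(e\xi_ie)d_i\Big]\ .
\end{equation}
We fix such a $j$. We choose $n\ge n_0$ larger than the norms of the $\delta_i^0$ and of the inverse of $1+\sum_ix_i'\delta_i^0x_0$.

Let $S_0$ be the split extension of $P$ by $D^\sharp$ defined by the multiplier action. The $\delta_i^0$ are invariant multipliers of $S_0$. Under \eqref{eq:sharp}, a homomorphism $w:A\to B^\sharp\otimes\K$ sends $1+\sum_ix_i'\delta_i^0x_0$ to $L(w)$. Hence every non-degenerate representation of $(B\otimes S_0)\rtimes G$ gives an $n$-regular pair. We obtain a natural homomorphism
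\begin{equation}\label{eq:toS0}
C_n(B)\to(B\otimes S_0)\rtimes G\ .
\end{equation}

\emph{Step 2: A universal tuple.} Let $(B_a,\cK_a,\delta_a)$ run through a set of representatives of all $G$-algebras with an $n$-regular pair on a separable Hilbert space. Each $\cK_a$ is a covariant representation of $B_a\otimes P$. So $P$ and the operators $\delta_i:=(\delta_{a,i})_a$ lie in $\cM$.

Choose a countable set $Z_0$ containing the $\delta_i$ and a dense subset of the image of $P$. For $Z\supseteq Z_0$, the algebra $P$ maps equivariantly to $S_Z$. Since $\varphi*\delta_i=(\int\varphi\,d\lambda)\,\delta_i$, we may regard the $\delta_i$ as invariant multipliers of $S_Z$, after enlarging $Z$ to a subring containing them. We consider
\[
L:=1+\sum_i\nu(x_i')\,\delta_i\,\nu(x_0)\in((A\otimes S_Z)\rtimes G)^+\ .
\]

In a standard representation, $A$ acts through a homomorphism $A\to K(\cE)$ with $\cE=\cE_a^k$. The Hilbert space is $(\cE\rtimes G)\otimes_{B_a\rtimes G}\cK_a$, and $\delta_i$ acts on its second factor. The algebra $A^\sharp$ acts through
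\[
K(\cE)^\sharp=K\big((\cE\rtimes G)\otimes_{B_a\rtimes G}B_a^\sharp\big)\ .
\]
By Kasparov's stabilization theorem, $\cE\rtimes G$ is a direct summand of $\ell^2\otimes(B_a\rtimes G)$. This gives an embedding $K(\cE)^\sharp\to B_a^\sharp\otimes\K$. It is equivariant because $B_a\rtimes G$ acts by invariant multipliers.

It follows that $L$ acts as a direct summand of $L(w)$, where $w$ is the composition
\[
A\xrightarrow{\nu}A^\sharp\to K(\cE)^\sharp\to B_a^\sharp\otimes\K\ .
\]
So $L^*L\ge n^{-2}$ and $LL^*\ge n^{-2}$ in all standard representations.

The algebra $(A\otimes S_Z)\rtimes G$ is an ideal in $(\cF\otimes S_Z)\rtimes G$. We apply Proposition~\ref{prop:normal} to $\gamma-L^*L$ and $\gamma-LL^*$ for a large constant $\gamma$. It follows that $L$ is invertible for a suitable $Z$, which we fix.

\emph{Step 3: The algebra $Y$.} Set $S:=S_Z\oplus S_0$, with the diagonal action of $P$ and the multipliers $\delta_i\oplus\delta_i^0$, again denoted by $\delta_i$. The element $L$ is invertible over $S$, by Step 2 and by \eqref{eq:toS0} for $B=A$.

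Let $R\subseteq S$ be the $G$-subalgebra generated by $P$ and the sets $P\delta_iP$. Then $C_{R,S}(B)$ is generated by $B^\sharp$ and the sets $B^\sharp\delta_iB^\sharp$. Every $n$-regular pair on a separable Hilbert space occurs in the family of Step 2, and so gives a representation of $(B\otimes S_Z)\rtimes G$. Hence there is a natural surjection $C_{R,S}(B)\to C_n(B)$.

Let $Y\to S$ be as in Proposition~\ref{prop:descent}. We define
\[
t_1:\langle B,Y\rangle_1\cong K_1(C_{R,S}(B))\to K_1(C_n(B))\xrightarrow{t_0}[A_j,B^\sharp]\ .
\]
Let $f_1$ be the composition $Y\to S\to S_0\to D^\sharp$. Its last map is the projection in $\EsG$ given by the splitting $S_0\simeq P\oplus D^\sharp$.

\emph{Step 4: The two identities.} Let $\theta:\langle B^\sharp,D\rangle_1\cong\langle B,D^\sharp\rangle_1$ be induced by \eqref{eq:sharp}. The map $f_{1*}$ factors through $K_1(C_n(B))$ via \eqref{eq:toS0}.

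Consider a pencil $M$ as in \eqref{eq:presentation}. Its image under \eqref{eq:toS0} has the class $[c]+[1+\sum_ib_i\delta_i^0]$. The first summand comes from $P$ and is annihilated by the projection. Since $Q$ commutes with $\delta_i^0$, we can replace $b$ by $\tilde b:=Q^{1/2}bQ^{-1/2}$ in the second summand. By \eqref{eq:uj},
\[
\Big[1+\sum_i\tilde b_i\,ed_ie\Big]=\Big[1+\sum_i(e\tilde b_ie)d_i\Big]=\theta(\{b\}_*u_j)\ .
\]
Pencils generate $K_1(C_n(B))$. Therefore
\begin{equation}\label{eq:two}
f_{1*}v=\theta(t_1(v)_*u_j)\qquad\text{for all } v\in\langle B,Y\rangle_1\ .
\end{equation}

Next choose $j'$ large, and elements $a_0,a_i'$ of $A_{j'}^\sharp$ whose images in $A^\sharp$ are close to $\nu(x_0),\nu(x_i')$. After increasing $j'$, the element $1+\sum_ia_i'\delta_ia_0$ is invertible over $(A_{j'}\otimes S)\rtimes G$, since $L$ is invertible in the limit. It is then invertible in the $C^*$-subalgebra $C_{R,S}(A_{j'})^+$. Let $q_1\in\langle A_{j'},Y\rangle_1$ be its class.

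The associated tuple is $b_i=a_0a_i'$, whose image in $A^\sharp$ is close to $\nu(x)$. For large $j'$ it belongs to $\cU_j(A_{j'}^\sharp)$, so we can take $Q=1$. By Lemmas~\ref{lem:ideals} and~\ref{lem:identity}, after increasing $j'$ once more, $t_1(q_1)$ is the structure map followed by $\kappa$.

Finally we remove $\sharp$. The composition
\[
\sigma:\langle B,D\rangle_1\xrightarrow{\kappa}\langle B^\sharp,D\rangle_1\xrightarrow{\theta}\langle B,D^\sharp\rangle_1\xrightarrow{\kappa^{-1}}\langle B,D\rangle_1
\]
is an automorphism which is natural in both variables. We set
\[
f:=\kappa^{-1}f_1\ ,\qquad t:=\kappa^{-1}t_1\sigma\ ,\qquad q:=\sigma^{-1}q_1\ .
\]
Assertion~\ref{key1} is then immediate. Assertion~\ref{key2} follows from \eqref{eq:two} and the naturality of $\sigma$.
\end{proof}

\section{Duality}\label{sec:5}

\subsection{Dualizability and full faithfulness}

\begin{prop}\label{prop:dualizable}
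The category $\EG$ is dualizable.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:key} with $D=0$. By Assertion~\ref{key1}, the map $[A_{j'},-]\to[A_j,-]$ factors through $\langle-,Y\rangle_0$. This functor preserves countable filtered colimits. Thus $A_j\to A_{j'}$ is weakly compact, and a subsystem of $(A_j)_j$ is a weakly compact exhaustion of $A$.

If every object of a countably cocomplete stable $\infty$-category has such an exhaustion, then the category is compactly assembled and its $\aleph_1$-Ind-completion is dualizable. This is the Clausen--Lurie criterion, see \cite[Secs.~1.1 and 2.3]{BD}.
\end{proof}

\begin{prop}\label{prop:ff}
The functor $\Phi$ is fully faithful. For $A,B$ in $\EsG$, the group of natural transformations $\langle A,-\rangle_0\to\langle B,-\rangle_0$ is $\lim_j[A_j,B]$. In particular, every such transformation is induced by a morphism $A\to B$.
\end{prop}

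\begin{proof}
Since $\Phi$ preserves colimits, it suffices to consider $A$ in $\EsG$ and $B$ in $\EG$. Every exact functor $\EsG\to\Sp$ is a filtered colimit of corepresentable functors. So we can write
\[
\Phi(A)\simeq\colim_\lambda\map(Y_\lambda,-)
\]
on $\EsG$, with universal classes $q_\lambda\in\langle A,Y_\lambda\rangle_0$. Then $\map(\Phi A,\Phi B)\simeq\lim_\lambda\langle B,Y_\lambda\rangle$.

Since $\langle A,Y_\lambda\rangle\simeq\colim_j\langle A_j,Y_\lambda\rangle$, the universal classes define a map of pro-spectra
\[
\mu:\big(\map(A_j,B)\big)_j\longrightarrow\big(\langle B,Y_\lambda\rangle\big)_\lambda\ .
\]
Its limit is the map induced by $\Phi$. On $\pi_0$ it is represented by the maps $\beta\mapsto\beta_*u$, where $u\in\langle A_j,Y_\lambda\rangle_0$ is a lift of $q_\lambda$. We show that $\pi_0\mu$ is an isomorphism of pro-groups. The transformations $t$ of Proposition~\ref{prop:key} extend to $\EG$, together with their properties, because their source and target preserve $\aleph_1$-filtered colimits.

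For injectivity, fix a large $j$ and choose $Y,q,t$ for $D=0$. The image of $q$ in $\langle A,Y\rangle_0$ is $g_*q_\lambda$ for some $g:Y_\lambda\to Y$. For large $k$ there is a lift $u\in\langle A_k,Y_\lambda\rangle_0$ of $q_\lambda$ with $g_*u=q_k$. For $\beta:A_k\to B$, naturality and Assertion~\ref{key1} give
\[
\beta|_{A_j}=t(g_*\beta_*u)\ .
\]
Hence the kernel of $\pi_0\mu$ is pro-zero.

For surjectivity, fix $\lambda$ and a lift $u$ of $q_\lambda$. We apply Proposition~\ref{prop:key} with $D=Y_\lambda$ and an arbitrarily large $j$. The two assertions together give $f_*q=u_{j'}$. Write the image of $q$ in $\langle A,Y\rangle_0$ as $g_*q_{\lambda'}$. Then $fg$ sends $q_{\lambda'}$ to $q_\lambda$. So after increasing $\lambda'$, it is the structure map $Y_{\lambda'}\to Y_\lambda$.

By Assertion~\ref{key2}, every element in the image of $\langle B,Y_{\lambda'}\rangle_0\to\langle B,Y_\lambda\rangle_0$ has the form $\beta_*u_j$. Hence the cokernel of $\pi_0\mu$ is pro-zero.

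Shifting $B$ shows that the fibre $T$ of $\mu$ has pro-zero homotopy groups in all degrees. Its truncations $\tau_{[i,k]}T$ are then zero as pro-spectra. Thus $\lim\tau_{\le k}T\simeq\lim\tau_{<i}T$ for every $i\le k$, and so this spectrum vanishes. Taking the limit over $k$ gives $\lim T\simeq0$. This proves full faithfulness.

By Yoneda's lemma, the group of natural transformations is $\lim_\lambda\langle B,Y_\lambda\rangle_0$. We have just identified it with $\lim_j[A_j,B]$. The Milnor sequence shows that $[A,B]$ surjects onto this group.
\end{proof}

\subsection{Essential surjectivity and applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:dualizable} and~\ref{prop:ff}, it remains to show that the right adjoint of $\Phi$ detects zero objects. So let $H$ in $(\EG)^\vee$ satisfy $\map(\Phi A,H)\simeq0$ for all $A$. We must show that every class $\gamma_0\in\pi_0H(B_0)$ with $B_0$ in $\EsG$ vanishes.

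Suppose that $B_m$ and $\gamma_m\in\pi_0H(B_m)$ have been constructed. We apply Proposition~\ref{prop:key} to $A=B_m$ and $D=0$. We take $j$ so large that $\gamma_m$ lifts to a class $\gamma_{m+1}$ over $B_{m+1}:=A_j$. We obtain an object $Y_m$ and natural transformations
\[
[B_m,-]\xrightarrow{s_m}\langle-,Y_m\rangle_0\xrightarrow{t_m}[B_{m+1},-]\ .
\]
Here $s_m$ is given by the image of $q$ in $\langle B_m,Y_m\rangle_0$, and the composition is induced by $B_{m+1}\to B_m$.

By Proposition~\ref{prop:ff} and the symmetry of the pairing, $s_{m+1}t_m$ is induced by a morphism $Y_m\to Y_{m+1}$. Let $Y:=\colim_mY_m$. The two sequences of functors are interleaved. Hence the $s_m$ induce an isomorphism $\colim_m[B_m,-]\cong\langle-,Y\rangle_0$.

By the Milnor sequence, this isomorphism lifts to a map of exact functors on $\EsG$,
\[
\colim_m\map(B_m,-)\to\Phi(Y)\ ,
\]
which is therefore an equivalence. In the same way, the compatible classes $\gamma_m$ lift to a map $\colim_m\map(B_m,-)\to H$. It sends the class of $\mathrm{id}_{B_0}$ to $\gamma_0$. By the assumption on $H$ this map is zero. Thus $\gamma_0=0$.
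\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:functors}]
The first assertion is Theorem~\ref{thm:main} combined with the universal property of $\EG$. For trivial $G$, Bunke and D\"unzinger have shown that every object of $\mathrm E$ is represented by a possibly non-separable $C^*$-algebra $D$ \cite{BDp}. Passing to the colimit over the separable subalgebras of $D$ identifies $\langle-,D\rangle$ with $K(-\otimes_{\max}D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:maps}]
The first assertion holds because $\Phi$ is conservative. The existence in the second is part of Proposition~\ref{prop:ff}. That proposition also shows that a morphism induces the zero transformation exactly if it vanishes on all $A_j$. A subsystem of $(A_j)_j$ is a weakly compact exhaustion, so these morphisms are the strong phantoms \cite[Sec.~2.5]{BD}.
\end{proof}

\end{document}
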